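\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dett}{det}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defining}[1]{\textbf{#1}}

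\title{Commutator bounds and cactus ranks of invariant forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Derksen--Teitler lower bound for ranks of invariant forms by adding terms
that come from commutators in the apolar algebra.
The method determines the cactus ranks of the generic determinant, Pfaffian, and symmetric determinant
in all but finitely many sizes.
In particular, the $n\times n$ determinant has cactus rank $\binom{2n}{n}-2$ for $n\geq 25$.
This formula fails for $n=3$, where the cactus rank is $17$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a complex form of degree $d$.
Its \defining{Waring rank} $r(F)$ is the smallest size of a set of points
on the Veronese variety whose span contains $F$.
Allowing finite schemes in place of sets, with length in place of size,
gives the \defining{cactus rank} $cr(F)\leq r(F)$.

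A standard test for lower bounds on these ranks is the determinant $\dett_n$ of a generic $n\times n$ matrix.
Shafiei \cite{Sh1} deduced $cr(\dett_n)\geq\frac12\binom{2n}{n}$ from a theorem of Ranestad and Schreyer \cite{RS},
and obtained similar bounds for the Pfaffian $\pf_n$ of a generic skew-symmetric $2n\times 2n$ matrix
and the determinant $\sdet_n$ of a generic symmetric $n\times n$ matrix \cite{Sh1,Sh2}.
Derksen and Teitler \cite[Theorem~3.3]{DT} proved that
\begin{equation}\label{eq: DT}
  cr(W)\geq \dim\Diff(W)-\dim\Diff(\d W)
\end{equation}
whenever $W\subseteq S^dV$ is stable under a connected group and $\d\in V^*$ lies in no proper subrepresentation.
Here $\Diff(W)$ is the span of the derivatives of all orders of the elements of $W$.
Together with an upper bound of Bernardi and Ranestad \cite{BR}, this gave them
\[
  \binom{2n}{n}-\binom{2n-2}{n-1}\leq cr(\dett_n)\leq\binom{2n}{n}-2 .
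\]
The ratio of the two sides tends to $\frac34$, and the same gap is left for $\pf_n$ and $\sdet_n$.

For $n=3$ the inequalities read $14\leq cr(\dett_3)\leq 18$.
Boij and Teitler \cite{BT} later showed $r(\dett_3)\geq 15$, and
Conner, Harper, and Landsberg \cite{CHL} showed by a computer calculation that $\dett_3$,
as a tensor in $(\C^9)^{\otimes 3}$, has border rank $17$. (So $r(\dett_3)\geq17$.)
For $n\geq4$ the Derksen--Teitler bound has remained, to our knowledge, the best lower bound
for both $cr(\dett_n)$ and $r(\dett_n)$.
See \cite{Fa} for lower bounds on border rank, and \cite{JT,JCK} for upper bounds on Waring rank.

In this paper we improve \eqref{eq: DT}, under the same hypotheses, to
\[
  cr(W)\geq \dim\Diff(W)-\dim\Diff(\d W)+\sum_j\rho(\omega_j).
\]
This is Theorem~\ref{thm: general}.
The map $\omega_j$ records the commutators $l'\d^{-1}l-l\,\d^{-1}l'$ of linear forms $l,l'$
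in degree $j$ of the apolar algebra.
The nonnegative integer $\rho(\omega_j)$ is the size of its smallest factorization,
and can be bounded below by computing the rank of a matrix.
For determinants and Pfaffians, a study of these factorizations closes the gap.

\begin{theorem}\label{thm: intro}
We have
\begin{align*}
  cr(\dett_n)&=\binom{2n}{n}-2 &&\text{for } n\geq 25,\\
  cr(\pf_n)&=2^{2n-1}-2 &&\text{for } n\geq 13,\\
  cr(\sdet_n)&=\frac{1}{n+2}\binom{2n+2}{n+1}-2 &&\text{for } n\geq 49.
\end{align*}
Moreover $cr(\dett_3)=17$, $cr(\pf_3)=30$, and $cr(\sdet_3)=10$.
\end{theorem}

At $n=3$ the three formulas would give $18$, $30$, and $12$.
Thus the first and third need some restriction on $n$.
We do not determine the cactus ranks for $n$ strictly between $3$ and the stated thresholds,
and we do not claim that the thresholds are optimal.
In that range Corollary~\ref{cor: all n} gives explicit bounds.
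For instance $64\leq cr(\dett_4)\leq 68$, where \eqref{eq: DT} gives $50$.

All of our lower bounds apply to Waring rank.
For the three families they are asymptotically $\frac43$ times those of \cite{DT}.
By Theorem~\ref{thm: intro}, for large $n$ they cannot be raised by any method that also bounds cactus rank;
see \cite{Ga,Bu} for the extent of that class of methods.

Section~\ref{section: preparation} sets up notation and proves the linear algebra estimates that we need.
The lower bounds are proved in Section~\ref{section: main results}.
Section~\ref{section: examples} treats the three cubics and tabulates the bounds for small $n$.

\section{Preparation}\label{section: preparation}

\subsection{Apolarity}

Let $V$ be a finite-dimensional complex vector space. The ring $R=S(V^*)$ acts on $S(V)$ by differentiation.
For a subspace $W\subseteq S^dV$, write $W^\perp\subseteq R$ for its annihilator
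and $A^W=R/W^\perp$ for its \defining{apolar algebra}, whose length is $\ell(A^W)=\dim\Diff(W)$.
A finite scheme $Z\subseteq\PP V$ is \defining{apolar} to $W$ if its saturated ideal $I_Z$ lies in $W^\perp$.
It is enough to test this in degree $d$.
By the Apolarity Lemma, $cr(W)$ is the least length of an apolar scheme.
Restricting to smoothable or to reduced schemes gives $sr(W)$ and $r(W)$,
so that $r(W)\geq sr(W)\geq cr(W)$.
For $\d\in V^*$ we have $(\d W)^\perp=(W^\perp:\d)$, and therefore
\begin{equation}\label{eq: colon}
  \ell(A^W/\d A^W)=\dim\Diff(W)-\dim\Diff(\d W).
\end{equation}

The next lemma is extracted from the proof of \cite[Theorem~3.3]{DT}.

\begin{lemma}\label{lemma: move}
Let $V$ be a representation of a connected algebraic group $G$, let $W\subseteq S^dV$ be $G$-stable,
and suppose $\d\in V^*$ lies in no proper subrepresentation.
Then there is an apolar scheme $Z$ such that $\d$ is a nonzerodivisor on $H=R/I_Z$ and $\ell(H/\d H)=cr(W)$.
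\end{lemma}
\begin{proof}
Take an apolar scheme of length $cr(W)$.
The orbit of $\d$ spans $V^*$, so for each point $p$ of the scheme the condition $\d(gp)\neq0$
defines a nonempty open subset of $G$.
Since $G$ is irreducible, some translate $Z$ avoids the hyperplane $\d=0$, and $Z$ is again apolar.
Then $\d$ is a nonzerodivisor on $H$, and $\ell(H/\d H)$ is the length of $Z$.
\end{proof}

\subsection{Commutator rank}

Let $L$ be a vector space with basis $l_1,\dotsc,l_N$, and let $\omega$ be an alternating bilinear map
from $L\times L$ to $\operatorname{Hom}(X,Y)$.
A \defining{factorization} of $\omega$ through a vector space $P$ consists of linear maps
$\phi_i\colon X\to P$ and $\psi_i\colon P\to Y$ with
\[
  \omega(l_i,l_k)=\psi_k\phi_i-\psi_i\phi_k\qquad(1\leq i,k\leq N).
\]
The \defining{commutator rank} $\rho(\omega)$ is the least possible $\dim P$. It does not depend on the basis.
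Equations of this shape go back to Strassen's lower bound for tensor rank \cite{St};
see also \cite{Ko} on commuting extensions.

Write $\Lambda^q=\Lambda^q\C^N$, with its standard Hermitian inner product.
Let $\eps_i$ be exterior multiplication by the $i$th basis vector and let $\iota_i=\eps_i^*$.
Then $\iota_i\eps_k+\eps_k\iota_i=\delta_{ik}$, and $\sum\eps_i\iota_i=q$ on $\Lambda^q$.
For any family of maps $\phi_i\colon X\to P$, put
\[
  \hphi=\sum_i\iota_i\otimes\phi_i\colon\Lambda^{q+1}\otimes X\to\Lambda^q\otimes P .
\]
Suppressing identity factors, we have $\hphi\,\iota_i=-\iota_i\hphi$ and $\hphi\,\eps_i+\eps_i\hphi=\phi_i$.
The map
\[
  \widehat\omega_q=\sum_{i<k}\iota_k\iota_i\otimes\omega(l_i,l_k)\colon\Lambda^{q+1}\otimes X\to\Lambda^{q-1}\otimes Y
\]
equals $\hpsi\hphi$ for every factorization. Hence
\begin{equation}\label{eq: koszul}
  \rho(\omega)\geq \rank(\widehat\omega_q)\Big/\binom Nq\qquad(0<q<N).
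\end{equation}
This is a variant of the Koszul flattenings of Landsberg and Ottaviani \cite{LO}.

\subsection{Admissible systems}

All inner products are Hermitian and all spaces have finite dimension.
We use the following linear version of double counting several times.

\begin{lemma}\label{lemma: trace}
Let $f_i\colon E\to E'$ be maps of inner product spaces with $\sum f_i^*f_i\geq\lambda$ and $\sum f_if_i^*\leq\lambda'$.
If $D\subseteq E$ and $D'\subseteq E'$ are subspaces with $f_iD\subseteq D'$ for all $i$,
then $\lambda\dim D\leq\lambda'\dim D'$.
\end{lemma}
\begin{proof}
The restrictions $g_i\colon D\to D'$ satisfy the same two inequalities,
since $\|g_iv\|=\|f_iv\|$ and $\|g_i^*v'\|\leq\|f_i^*v'\|$.
The operators $\sum g_i^*g_i$ and $\sum g_ig_i^*$ have equal traces.
\end{proof}

Let $a,b$ be positive integers and $N=a+b$.
An \defining{admissible system of type $(a,b)$} consists of inner product spaces $X,M,Y$ and maps
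$\alpha_i\colon X\to M$, $\beta_i\colon M\to Y$, for $1\leq i\leq N$, such that
\begin{equation}\label{eq: admissible}
  \alpha_i\alpha_k^*+\beta_k^*\beta_i=\delta_{ik},\qquad
  \sum_i\alpha_i\alpha_i^*=a,\qquad
  \sum_i\alpha_i^*\alpha_i\leq\frac b2+1 .
\end{equation}
Its commutator is $\omega(l_i,l_k)=\beta_k\alpha_i-\beta_i\alpha_k$, so $\rho(\omega)\leq\dim M$.
Our aim is to reverse this inequality.

By \eqref{eq: admissible} we have $\sum\beta_i^*\beta_i=b$. On $\Lambda^q\otimes M$ we have
\begin{equation}\label{eq: laplace}
  \ha\ha^*=\sum_{i,k}\iota_i\eps_k\otimes\alpha_i\alpha_k^*
  =a-\sum_{i,k}\eps_k\iota_i\otimes(\delta_{ik}-\beta_k^*\beta_i)=a-q+\hb^*\hb .
\end{equation}
In particular $\ha$ maps onto $\Lambda^q\otimes M$ when $q<a$. Set
\[
  K_q=\ker\hb\subseteq\Lambda^q\otimes M,\qquad J_q=\ker\ha\subseteq\Lambda^{q+1}\otimes X,
\]
so that $K_0=M$.
Call a sequence of subspaces \defining{closed} if every $\iota_i$ maps its $q$th term into its $(q-1)$st term.
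The sequences $(K_q)$ and $(J_q)$ are closed.

\begin{lemma}\label{lemma: growth}
Let $1\leq q\leq a$ and $c=a-q$.
\begin{enumerate}
\item For every closed sequence of subspaces $D_\bullet\subseteq K_\bullet$,
\[
  \dim D_q\leq\frac{(c+1)(b+c+3)}{q(c+3)}\dim D_{q-1}.
\]
\item If $c\geq2$, then for every closed sequence of subspaces $D_\bullet\subseteq J_\bullet$,
\[
  \dim(J_q/D_q)\geq\frac{N-q}{q+1}\Bigl(1-\frac1{2c}\Bigr)\dim(J_{q-1}/D_{q-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Pi$ be the orthogonal projection onto $K_q$ and let $v\in K_{q-1}$ be a unit vector.
Then $\sum\|\eps_iv\|^2=b+c+1$ and $\hb\eps_iv=\beta_iv$, and \eqref{eq: laplace} gives $\|\ha^*v\|^2=c+1$.
The vectors $w_i=\hb^*\beta_iv$ are orthogonal to $K_q$, and
\[
  \sum\langle\eps_iv,w_i\rangle=\sum\|\beta_iv\|^2=b.
\]
The first relation in \eqref{eq: admissible} shows that $w_i=\eps_iv-\alpha_i\ha^*v$. By the third,
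\[
  \sum\|w_i\|^2\leq(b+c+1)-2(c+1)+\Bigl(\frac b2+1\Bigr)(c+1)=\frac{b(c+3)}2 .
\]
The Cauchy--Schwarz inequality now gives $\sum\|(1-\Pi)\eps_iv\|^2\geq2b/(c+3)$. Hence
\[
  \sum\|\Pi\eps_iv\|^2\leq b+c+1-\frac{2b}{c+3}=\frac{(c+1)(b+c+3)}{c+3}.
\]
Apply Lemma~\ref{lemma: trace}, with $\lambda=q$, to the maps $\iota_i\colon K_q\to K_{q-1}$, whose adjoints are $\Pi\eps_i$.

(2) Now let $\Pi$ be the orthogonal projection onto $J_q$ and let $v\in J_{q-1}$ be a unit vector.
By \eqref{eq: laplace}, the nonzero eigenvalues of $\ha^*\ha$ on $\Lambda^{q+1}\otimes X$ are at least $c$.
As $\ha\eps_iv=\alpha_iv$, we get
\[
  \sum\|(1-\Pi)\eps_iv\|^2\leq\frac1c\sum\|\alpha_iv\|^2\leq\frac{b+2}{2c}\leq\frac{N-q}{2c}.
\]
Since $\sum\|\eps_iv\|^2=N-q$, the maps $f_i=\Pi\eps_i\colon J_{q-1}\to J_q$ satisfy
$\sum f_i^*f_i\geq(N-q)(1-\frac1{2c})$.
Their adjoints are the $\iota_i$. So $\sum f_if_i^*=q+1$, and $f_i$ carries the orthogonal complement
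of $D_{q-1}$ in $J_{q-1}$ into that of $D_q$ in $J_q$.
Apply Lemma~\ref{lemma: trace} to these complements.
\end{proof}

\begin{lemma}\label{lemma: approximate}
The commutator of an admissible system of type $(a,b)$ satisfies
\[
  \dim M-\rho(\omega)\leq\frac{\dim K_a}{\binom Na}\leq e(a,b)\dim M,
  \qquad e(a,b)=\frac{2(N+1)(N+2)}{(a+1)(a+2)(b+1)(b+2)}.
\]
\end{lemma}
\begin{proof}
For $q=a$, equation \eqref{eq: laplace} gives $\ker\ha^*=K_a$, so the image of $\ha$ is the orthogonal complement of $K_a$.
Thus $\widehat\omega_a=\hb\ha$ has rank $\binom Na\dim M-\dim K_a$, and \eqref{eq: koszul} gives the first inequality.
Lemma~\ref{lemma: growth}(1) for $q=1,\dotsc,a$ gives
\[
  \dim K_a\leq\dim M\prod_{c=0}^{a-1}\frac{b+c+3}{c+3}=\frac{2\,(N+2)!}{(a+2)!\,(b+2)!}\dim M,
\]
which is the second.
\end{proof}

When $a$ and $b$ are large, the growth rate in Lemma~\ref{lemma: growth}(2) exceeds the one in (1).
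This lets us remove the error term. It also shows that a factorization must be strictly larger than $M$
if the $\phi_i$ satisfy a relation that the $\alpha_i$ do not.

\begin{lemma}\label{lemma: rigid}
Let $(\phi_i,\psi_i)$ be a factorization through $P$ of the commutator of an admissible system of type $(a,b)$. Put
\[
  D=\Bigl\{\sum\alpha_i(s_i)\Bigm| s_1,\dotsc,s_N\in X,\ \sum\phi_i(s_i)=0\Bigr\}\subseteq M .
\]
Then $\dim P\geq\dim M-\dim D$. If $a\leq b$ and $\gamma=1-\frac6a-\frac{10}b\geq0$, then
\[
  \dim P\geq\dim M+\frac{3\gamma}{4N^{3/2}}\dim D .
\]
\end{lemma}
\begin{proof}
Let $J'_q$ be the kernel and $p_q$ the rank of $\hphi$ on $\Lambda^{q+1}\otimes X$. Put
\[
  d_q=\dim\ha(J'_q),\qquad t_q=\dim J_q/(J_q\cap J'_q).
\]
Computing the codimension of $J_q\cap J_q'$ in two ways gives
\begin{equation}\label{eq: count}
  p_q=\binom Nq\dim M+t_q-d_q\qquad(0\leq q<a).
\end{equation}
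Since $p_0\leq\dim P$ and $d_0=\dim D$, the first assertion follows.

For the second, note that $a\geq7$, and fix $q=a-2$.
The spaces $\ha(J'_\bullet)$ form a closed sequence, contained in $K_\bullet$ because $\hb\ha=\hpsi\hphi$.
The spaces $J_\bullet\cap J'_\bullet$ and the images of $\hphi$ also form closed sequences.
Apply Lemma~\ref{lemma: growth} with $c=2$ to the first two sequences.
Apply Lemma~\ref{lemma: trace} to the third, using the maps $\iota_i$ and any inner product on $P$.
We obtain $d_q\leq\delta d_{q-1}$, $t_q\geq\tau t_{q-1}$, and $p_q\leq\sigma p_{q-1}$, where
\[
  \delta=\frac{3(b+5)}{5(a-2)},\qquad\tau=\frac{3(b+2)}{4(a-1)},\qquad
  \sigma=\frac{b+3}{a-2}=\binom Nq\Big/\binom N{q-1}.
\]
Here
\[
  \sigma-\delta=\frac{2b}{5(a-2)}>0,\qquad
  \frac{\tau-\delta}{\sigma-\delta}=\frac{3a\gamma}{8(a-1)}\geq\frac{3\gamma}8 .
\]
The image of $\hphi$ lies in $\Lambda^\bullet\otimes\sum\phi_i(X)$, so $p_{q-1}\leq\binom N{q-1}p_0$.
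Together with \eqref{eq: count}, this yields
\[
  (\sigma-\delta)\binom N{q-1}p_0\geq p_q-\delta p_{q-1}
  \geq(\sigma-\delta)\binom N{q-1}\dim M+(\tau-\delta)t_{q-1}.
\]
Next use Lemma~\ref{lemma: growth}(2) in degrees $1,\dotsc,q-1$.
Since $(1-\frac1{2c})^2\geq1-\frac1c$, $\sigma\geq1$, and $a\leq N/2$,
\[
  t_{q-1}\geq\frac{t_0}N\binom Nq\prod_{c=3}^{a-1}\Bigl(1-\frac1{2c}\Bigr)
  \geq\frac{t_0}N\binom Nq\sqrt{\frac2{a-1}}\geq\frac{2t_0}{N^{3/2}}\binom N{q-1}.
\]
Therefore $p_0-\dim M\geq 3\gamma t_0/(4N^{3/2})\geq0$.
By \eqref{eq: count} this forces $t_0\geq d_0$, and the assertion follows.
\end{proof}

\subsection{Determinants and Pfaffians}\label{section: model}

We treat the three families together, by realizing their apolar algebras inside an exterior algebra.
Let $n\geq2$ and $m=n-1$.
Let $U=\C^n\otimes\C^2$ have the orthonormal basis $\theta_0,\eta_0,\dotsc,\theta_m,\eta_m$,
with $\SL_2$ acting in the standard way on each plane $\langle\theta_i,\eta_i\rangle$.
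For each subgroup $\Gamma\subseteq\SL_2$ listed below, let $A=\bigoplus A_j$ be the commutative algebra with
$A_j=(\Lambda^{2j}U)^\Gamma$.
\[
\begin{array}{ccccc}
\toprule
 \kappa&\Gamma&G&A_j&F\\
\midrule
 1&\SL_2&\GL_n&S_{(2^j)}\C^n&\sdet_n\\
 2&\text{diagonal torus}&\GL_n\times\GL_n&\Lambda^j\C^n\otimes\Lambda^j\C^n&\dett_n\\
 4&\{\pm1\}&\GL_{2n}&\Lambda^{2j}\C^{2n}&\pf_n\\
\bottomrule
\end{array}
\]
The first row uses the Cauchy formula $\Lambda(E\otimes E')=\bigoplus_\lambda S_\lambda E\otimes S_{\lambda'}E'$,
where $\lambda'$ is the conjugate partition \cite[Exercise~6.11]{FH}.
Each $A_j$ is an irreducible representation of $G$, and $A_1^j\neq0$ for $j\leq n$. So $A_1$ generates $A$.
Let $\int$ denote the coefficient of $\theta_0\eta_0\dotsm\theta_m\eta_m$.
The pairing $\int ss'$ on $\Lambda U$ is perfect and $\Gamma$ is reductive, so the pairing is perfect on $A$.
It follows that $A=A^F$, where $F(v)=\int v^n/n!$ for $v\in V^*=A_1$.
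Expanding $v^n$ gives the form in the last column. The line $\C F$ is $G$-stable.

Put $\d=\theta_0\eta_0$, and let $U'$ be spanned by the $\theta_i,\eta_i$ with $i\geq1$.
Sorting by degree in $\theta_0,\eta_0$ gives a decomposition of graded vector spaces
\[
  A=B\oplus C\oplus\d B,\qquad B=(\Lambda U')^\Gamma .
\]
Thus $B$ is the apolar algebra of $\d F$, the previous member of the family. We write $h_j=\dim B_j$, so that
\[
  h_j=\frac1{m+1}\binom{m+1}j\binom{m+1}{j+1},\qquad h_j=\binom mj^2,\qquad h_j=\binom{2m}{2j}
\]
for $\kappa=1,2,4$ respectively.
The space $L=C_1$ has dimension $N=\kappa m$.
We have $V^*=\C\d\oplus L\oplus B_1$ and $C=LB$, and $\int$ pairs $C_{j+1}$ perfectly with $C_{m-j}$.
Define a symmetric bilinear map $\mu\colon L\times L\to B_1$ by the equation $ll'=\d\mu(l,l')$ in $A$.

Choose an orthonormal basis $l_1,\dotsc,l_N$ of $L$ as follows, with $1\leq i\leq m$.
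For $\kappa=1$ take the $(\theta_0\eta_i-\eta_0\theta_i)/\sqrt2$.
For $\kappa=2$ take the $\theta_0\eta_i$ and $\eta_0\theta_i$.
For $\kappa=4$ take the $\theta_0\eta_i$, $\eta_0\theta_i$, $\theta_0\theta_i$, and $\eta_0\eta_i$.

\begin{lemma}\label{lemma: model}
For $1\leq j\leq m-1$, define $\alpha_i\colon C_j\to B_j$ and $\beta_i\colon B_j\to C_{j+1}$ by
$l_is=\d\alpha_i(s)$ and $\beta_i(p)=l_ip$.
These maps form an admissible system of type $(\kappa j,\kappa(m-j))$.
\end{lemma}
\begin{proof}
Identify elements of $\Lambda U$ with their left multiplication operators.
Each $l_i^*$ commutes with the Zariski dense subgroup $\Gamma\cap\mathrm{SU}_2$ of $\Gamma$, so it preserves $A$.
We may therefore compute adjoints in $\Lambda U$.
Write $l_i=\theta_0v_i+\eta_0w_i$ with $v_i,w_i\in U'$. For $p\in B_j$,
\[
  l_k^*l_i\,p=(v_k^*v_i+w_k^*w_i)p,\qquad l_il_k^*(\d p)=\d\,(v_iv_k^*+w_iw_k^*)p .
\]
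By the anticommutation relations,
$\alpha_i\alpha_k^*+\beta_k^*\beta_i=\langle v_i,v_k\rangle+\langle w_i,w_k\rangle=\delta_{ik}$.
Also $\sum\alpha_i\alpha_i^*=\frac\kappa2\sum_{i=1}^m(\theta_i\theta_i^*+\eta_i\eta_i^*)=\kappa j$.

Let $s=\theta_0p+\eta_0p'\in C_j$ be a unit vector, with $p,p'\in\Lambda^{2j-1}U'$. Then $\alpha_i(s)=w_ip-v_ip'$.
For $\kappa=4$ this gives $\sum\|\alpha_is\|^2=2m-2j+1$.
For $\kappa\leq2$, the element $p$ has degree $j-1$ in the $\theta_i$ and $p'$ has degree $j-1$ in the $\eta_i$, so
\[
  \sum_{i=1}^m\bigl(\|\theta_ip\|^2+\|\eta_ip'\|^2\bigr)=m-j+1.
\]
For $\kappa=2$ the left side is $\sum\|\alpha_is\|^2$.
For $\kappa=1$, the $\SL_2$-invariance of $s$ gives $\sum\eta_i\theta_i^*p'=-p$ and $\sum\theta_i\eta_i^*p=-p'$.
Hence $\sum\langle\theta_ip,\eta_ip'\rangle=\|p\|^2$ and $\sum\langle\eta_ip',\theta_ip\rangle=\|p'\|^2$, and
\[
  \sum\|\alpha_is\|^2=\frac12\sum\|\theta_ip+\eta_ip'\|^2=\frac{m-j+2}2 .
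\]
In every case the value is $\kappa(m-j)/2+1$.
\end{proof}

We will also need upper bounds. Let $x_0$ be the coordinate on $\C\d\oplus L\oplus B_1$ dual to $\d$.
Then $F=x_0F'+F''$, where $F'$ is a form of degree $m$ on $B_1$, and $F''\neq0$ has bidegree $(2,m-1)$ on $L\oplus B_1$.
The following construction is due to Bernardi and Ranestad \cite{BR} when $g=0$,
and the use of higher order terms appears in \cite{BJMR}.
The count $\ell(A)-2$ was made for the determinant in \cite{DT}.

\begin{lemma}\label{lemma: upper}
If $g$ is a polynomial on $L\oplus B_1$ with no terms of degree at most $n$, then
$cr(F)\leq\dim\Diff(F'+F''+g)$. In particular $cr(F)\leq\ell(A)-2$.
\end{lemma}
\begin{proof}
Let $R'=S(L\oplus B_1)$ be the coordinate ring of the chart $\d=1$ of $\PP V$.
The annihilator of $f=F'+F''+g$ in $R'$ defines a scheme $Z$ of length $\dim\Diff(f)$.
Suppose $\Theta=\sum\d^{n-i}\Theta_i\in(I_Z)_n$, with $\Theta_i\in R'_i$.
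Then $\sum\Theta_if=0$, and the constant term of this sum is $\Theta_{n-1}F'+\Theta_nF''=\Theta F$. So $Z$ is apolar to $F$.

For $g=0$, the space $\Diff(f)$ is the image of $R'F$ under the substitution $x_0=1$.
Now $R'F$ is a proper subspace of $\Diff(F)$, since it omits $\d F$.
It contains $1$, because $F''\neq0$, and it contains $x_0$, which spans $(S^mB_1)F$.
The substitution kills $x_0-1$, so $\dim\Diff(f)\leq\ell(A)-2$.
\end{proof}

\section{Main Results}\label{section: main results}

We begin with an arbitrary subspace $W\subseteq S^dV$ and its apolar algebra $A=A^W$.
Fix $\d\in V^*$ and any subspace $L\subseteq V^*$. For $0\leq j<d$, set
\[
  X_j=\{s\in A_j\mid Ls\subseteq\d A_j\},\qquad
  Y_j=A_{j+1}\big/L\cdot\ker(\d\colon A_j\to A_{j+1}).
\]
For $s\in X_j$ and $l\in L$, the element $\d^{-1}(ls)\in A_j$ exists and is unique modulo $\ker\d$.
So for $l,l'\in L$ there is a well-defined map
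\[
  \omega_j(l,l')=l'\,\d^{-1}l-l\,\d^{-1}l'\colon X_j\to Y_j .
\]

\begin{theorem}\label{thm: general}
Let $V$ be a representation of a connected algebraic group $G$, let $W\subseteq S^dV$ be $G$-stable,
and suppose $\d\in V^*$ lies in no proper subrepresentation. Then for every subspace $L\subseteq V^*$,
\[
  r(W)\geq sr(W)\geq cr(W)\geq\dim\Diff(W)-\dim\Diff(\d W)+\sum_{j=0}^{d-1}\rho(\omega_j).
\]
\end{theorem}
\begin{proof}
Take $Z$ and $H$ from Lemma~\ref{lemma: move}.
Let $\pi\colon H\to A$ be the quotient map and $\mathfrak p$ its kernel.
The kernel of $H/\d H\to A/\d A$ in degree $j+1$ is
$Q_j=\mathfrak p_{j+1}/(\mathfrak p_{j+1}\cap\d H_j)$. Hence
\begin{equation}\label{eq: Q}
  cr(W)\geq\ell(A/\d A)+\sum_{j=0}^{d-1}\dim Q_j .
\end{equation}
By \eqref{eq: colon}, it suffices to factor $\omega_j$ through $Q_j$.

Let $l_1,\dotsc,l_N$ be a basis of $L$.
For $s\in X_j$ choose $\widetilde s,s_1,\dotsc,s_N\in H_j$, depending linearly on $s$,
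with $\pi(\widetilde s)=s$ and $\d\pi(s_i)=l_is$.
Let $\phi_i(s)\in Q_j$ be the class of $l_i\widetilde s-\d s_i\in\mathfrak p_{j+1}$.

Since $\d$ is injective on $H$, there is a linear map $\chi\colon H_{j+2}\to Y_j$
such that $\chi(\d h)$ is the class $[\pi(h)]$ for all $h\in H_{j+1}$.
Put $\psi_k(h)=-\chi(l_kh)$ for $h\in\mathfrak p_{j+1}$.
If $h=\d h'$, then $\d\pi(h')=0$, so $\chi(l_kh)=[l_k\pi(h')]=0$. Thus $\psi_k$ is defined on $Q_j$. Finally,
\[
  \psi_k\phi_i(s)=[l_k\pi(s_i)]-\chi(l_kl_i\widetilde s).
\]
The last term is symmetric in $i$ and $k$, so $\psi_k\phi_i-\psi_i\phi_k=\omega_j(l_i,l_k)$.
\end{proof}

\begin{remark}
Discarding the $Q_j$ in \eqref{eq: Q} gives back the proof of \eqref{eq: DT}.
The map $\chi$ extends the apolarity data by one degree.
Extensions constrained by commutativity also underlie the decomposition algorithms of \cite{BCMT,BJR}.
\end{remark}

For the rest of the paper, $F$ is $\sdet_n$, $\dett_n$, or $\pf_n$,
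and we use the notation of Section~\ref{section: model}.
As $V^*$ is irreducible, Theorem~\ref{thm: general} applies to $W=\C F$ and $\d=\theta_0\eta_0$. Since $h_0=h_m=1$,
\begin{equation}\label{eq: gap}
  \ell(A/\d A)+\sum_{j=1}^{m-1}h_j=\ell(A)-2 .
\end{equation}

\begin{cor}\label{cor: all n}
For all $n\geq2$, with $e(a,b)$ as in Lemma~\ref{lemma: approximate},
\[
  cr(F)\geq\dim\Diff(F)-2-\sum_{j=1}^{m-1}\bigl\lfloor e\bigl(\kappa j,\kappa(m-j)\bigr)\,h_j\bigr\rfloor .
\]
\end{cor}
\begin{proof}
We have $C_j\subseteq X_j$. Also $L\cdot\ker\d=L(C\oplus\d B)\subseteq\d B$, so $Y_j$ projects onto $C_{j+1}$.
After this restriction and projection, $\omega_j$ becomes the commutator of the system in Lemma~\ref{lemma: model}.
Neither operation increases commutator rank.
Now combine Theorem~\ref{thm: general}, Lemma~\ref{lemma: approximate}, and \eqref{eq: gap}.
\end{proof}

For large $n$, Lemma~\ref{lemma: rigid} will remove the error except in a few degrees at either end.
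To handle those, we choose the factorizations in different degrees compatibly.
A shortfall in a low degree then forces a larger excess in the middle degree.

\begin{theorem}\label{thm: exact}
If $N=\kappa(n-1)\geq48$, then $cr(F)=\dim\Diff(F)-2$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lemma: upper}.
For the lower bound, keep $Z$, $H$, and $Q_j$ from the proof of Theorem~\ref{thm: general}.

\emph{Step 1: self-dual quotients of the $Q_j$.}
The map $\d\colon H_n\to H_{n+1}$ is injective, so its transpose is surjective.
That is, some $\widetilde F\in S^{n+1}V$ is annihilated by $I_Z$ and satisfies $\d\widetilde F=F$.
Consider the homogeneous ideal
\[
  \mathfrak n=\{\Theta\in F^\perp\mid\Theta\Theta'\widetilde F=0\text{ for all }\Theta'\in F^\perp\},
\]
and put $P_j=(F^\perp/\mathfrak n)_{j+1}$ for $1\leq j\leq m-1$.
The dimension of $P_j$ is the rank of the pairing $\Theta\Theta'\widetilde F$
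on $F^\perp_{j+1}\times F^\perp_{m-j+1}$. Hence $\dim P_j=\dim P_{m-j}$.
The ideal $I_Z+(\d)$ annihilates $F^\perp\widetilde F$, so $P_j$ is a quotient of $Q_j$.
By \eqref{eq: Q} and \eqref{eq: gap}, it remains to prove
\begin{equation}\label{eq: goal}
  \sum_{j=1}^{m-1}(\dim P_j-h_j)\geq0 .
\end{equation}

\emph{Step 2: compatible factorizations.}
Let $E_j=L\otimes S^{j-1}B_1\subseteq R_j$. This space maps onto $C_j$.
Choose a linear section $s\mapsto\widetilde s$, and an inner product on $E_j$ for which the section is an isometry
onto the orthogonal complement of the kernel.
Composing the maps $\alpha_i$ of Lemma~\ref{lemma: model} with $E_j\to C_j$ preserves \eqref{eq: admissible}.
So we have an admissible system $E_j\to B_j\to C_{j+1}$ of the same type, whose maps we still call $\alpha_i,\beta_i$.

Define $\Phi_i\colon E_j\to F^\perp_{j+1}$ by
\[
  \Phi_i(l\otimes p)=\bigl(l_il-\d\mu(l_i,l)\bigr)p,
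\]
with products taken in $R$, and let $\phi_i\colon E_j\to P_j$ be the induced map.
Define $\psi_k\colon P_j\to C_{j+1}$ by requiring
\[
  \int\psi_k(\Theta)\,s'=-\Theta\,\Phi_k(\widetilde{s'})\,\widetilde F\qquad\text{for all }s'\in C_{m-j}.
\]
Because $\Theta\d\widetilde F=\Theta F=0$, the right side equals $-\Theta\,l_k\widetilde{s'}\widetilde F$.
Therefore, for $s\in E_j$,
\[
  \int\psi_k\phi_i(s)\,s'=\int\beta_k\alpha_i(s)\,s'-l_il_k\,s\,\widetilde{s'}\,\widetilde F .
\]
The last term is symmetric in $i$ and $k$. So $(\phi_i,\psi_i)$ is a factorization through $P_j$ of the commutator of our system.
Let $D_j\subseteq B_j$ be the subspace attached to it in Lemma~\ref{lemma: rigid}.

Both $\alpha_i$ and $\phi_i$ commute with multiplication by $B_1$. Hence $B_1D_j\subseteq D_{j+1}$ for $j\leq m-2$.
Let $f_\nu\colon B_j\to B_{j+1}$ be the multiplications by an orthonormal basis of $B_1$.
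The operators $\sum f_\nu^*f_\nu$ and $\sum f_\nu f_\nu^*$ commute with the group
$\mathrm U_m$, $\mathrm U_m\times\mathrm U_m$, or $\mathrm U_{2m}$, which acts irreducibly on each $B_j$.
So they are positive scalars $\lambda,\lambda'$, and taking traces gives $\lambda h_j=\lambda'h_{j+1}$.
By Lemma~\ref{lemma: trace},
\begin{equation}\label{eq: density}
  \frac{\dim D_j}{h_j}\leq\frac{\dim D_{j+1}}{h_{j+1}} .
\end{equation}

\emph{Step 3: summing over the degrees.}
Put $j_0=8/\kappa-1$, $j_1=\lfloor m/2\rfloor\geq24/\kappa$, and $\xi=(\dim D_{j_1})/h_{j_1}$.
For $j\leq j_0$, the first part of Lemma~\ref{lemma: rigid} and \eqref{eq: density} give
$\dim P_j-h_j\geq-\xi h_j$.

For $j_0<j\leq j_1$, the type $(a,b)$ satisfies $8\leq a\leq N/2$.
The function $\gamma=1-6/a-10/(N-a)$ is concave in $a$, and nonnegative at both ends of this interval because $N\geq48$.
So $\dim P_j\geq h_j$, by the second part of Lemma~\ref{lemma: rigid}.
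For $j=j_1$ we have $a,b\geq24$ and $\gamma\geq\frac13$, and the same lemma gives
$\dim P_{j_1}-h_{j_1}\geq\xi h_{j_1}/(4N^{3/2})$.

The numbers $h_j$ increase up to $j_1$, and both $h_j$ and $\dim P_j$ are unchanged by $j\mapsto m-j$. Thus
\[
  \sum_{j=1}^{m-1}(\dim P_j-h_j)\geq\xi\Bigl(\frac{h_{24/\kappa}}{4N^{3/2}}-2j_0h_{j_0}\Bigr),
\]
and \eqref{eq: goal} will follow from
\begin{equation}\label{eq: numeric}
  h_{24/\kappa}/h_{j_0}\geq8j_0N^{3/2}.
\end{equation}
For $\kappa=1,2,4$, the ratio $h_{j+1}/h_j$ is respectively
\[
  \frac{(m-j+1)(m-j)}{(j+1)(j+2)},\qquad\frac{(m-j)^2}{(j+1)^2},\qquad\frac{(2m-2j)(2m-2j-1)}{(2j+1)(2j+2)} .
\]
So the left side of \eqref{eq: numeric} is a constant times a product of at least two positive factors $m-c$,
with constants $c\geq0$. Its quotient by $m^{3/2}$ increases with $m$.
It is therefore enough to check $N=48$, where the right side is less than $2700j_0$.
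For $\kappa=4$ we have $j_0=1$, and the left side is $\binom{24}{12}/\binom{24}2>9000$.
For $\kappa=2$ we have $j_0=3$, and it is $\binom{24}{12}^2/\binom{24}3^2>10^6$.
For $\kappa=1$ we have $j_0=7$, and it exceeds $7^6>10^5$, since $h_{j+1}/h_j>7$ for $7\leq j\leq12$.
\end{proof}

\section{Examples}\label{section: examples}

For $F=\dett_n$, $\pf_n$, $\sdet_n$, the dimension of $\Diff(F)$ is $\binom{2n}n$, $2^{2n-1}$,
$\frac1{n+2}\binom{2n+2}{n+1}$ respectively \cite{Sh1,Sh2}.
So Theorem~\ref{thm: exact} gives the three formulas in Theorem~\ref{thm: intro}.
The examples below supply the values for $n=3$.

\begin{example}\label{example: det}
Let $F=\dett_3$. Then $N=h_1=4$ and $e(2,2)=\frac5{12}$, so Corollary~\ref{cor: all n} gives $cr(\dett_3)\geq17$.

For the upper bound we first make an observation that holds in all three families when $n=3$.
Suppose $q_1,\dotsc,q_k$ are symmetric bilinear forms on $L$ such that
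\[
  \Omega(u_1,u_2,u_3,u_4)=\int\d\,\mu(u_1,u_2)\mu(u_3,u_4)+\sum_{t=1}^kq_t(u_1,u_2)\,q_t(u_3,u_4)
\]
is symmetric in all four arguments. We claim that
\begin{equation}\label{eq: cubic}
  cr(F)\leq2+2N+h_1+k .
\end{equation}
Let $g$ be the quartic on $L$ with $u_1u_2u_3u_4\,g=\Omega(u_1,u_2,u_3,u_4)$.
Give $L$ weight $1$ and $B_1$ weight $2$. Then $f=F'+F''+g$ is homogeneous of weight $4$.
So $\dim\Diff(f)$ is the sum, over $0\leq i\leq4$, of the ranks of the pairings $\Theta\Theta'f$
between operators of weights $i$ and $4-i$.
The terms with $i\neq2$ contribute at most $2+2N$.
In weight $2$ the operators are spanned by $B_1$ and the elements $u_1u_2-\mu(u_1,u_2)$.
The latter pair to zero with $B_1$, and their pairing with each other is $\sum q_t\otimes q_t$.
So weight $2$ contributes at most $h_1+k$, and Lemma~\ref{lemma: upper} proves \eqref{eq: cubic}.

For $\dett_3$ we now find such forms with $k=3$. For $v=(c_1,c_2)\in\C^2$ put
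\[
  y(v)=(c_1\theta_1+c_2\theta_2)\eta_0,\qquad z(v)=\theta_0(c_1\eta_1+c_2\eta_2).
\]
Then $L=y(\C^2)\oplus z(\C^2)$, and $\mu$ vanishes on each summand.
Given $v_1,\dotsc,v_4\in\C^2$, abbreviate $y_i=y(v_i)$, $z_i=z(v_i)$, and $[ij]=\det(v_i,v_j)$. Then
\[
  \int\d\,\mu(y_1,z_2)\mu(y_3,z_4)=[13][24].
\]
Let $s_1,s_2,s_3$ be the symmetric bilinear forms on $\C^2$ with matrices
\[
  \begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
  \sqrt{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  \sqrt{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Writing $s_t^{ij}=s_t(v_i,v_j)$, one checks on basis vectors that
\begin{equation}\label{eq: pauli}
  s_t^{12}s_t^{34}-s_t^{14}s_t^{32}=[13][24],\qquad
  \sum_{t=1}^3s_t^{12}s_t^{34}=[13][24]+[14][23].
\end{equation}
Let $\zeta$ be a primitive cube root of unity, choose $\lambda,\nu$ with $\lambda^2=\frac13$ and $\nu^2=-\frac23$, and define
\[
  q_t(y_1,y_2)=\lambda\zeta^ts_t^{12},\qquad q_t(y_1,z_2)=\nu s_t^{12},\qquad q_t(z_1,z_2)=\lambda\zeta^{-t}s_t^{12}.
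\]
Consider arguments of $\Omega$ that each lie in $y(\C^2)$ or $z(\C^2)$.
If the numbers of the two kinds differ, the value is a constant times $\sum_t\zeta^{rt}s_t^{12}s_t^{34}$,
where the constant and $r\in\{\pm1,\pm2\}$ depend only on those numbers.
This is symmetric in $v_1,\dotsc,v_4$ by the first identity in \eqref{eq: pauli}, because $\sum_t\zeta^{rt}=0$.
If there are two of each kind, use the second identity and the relation $[12][34]=[13][24]-[14][23]$:
\begin{align*}
  \Omega(y_1,z_2,y_3,z_4)&=[13][24]-\tfrac23\bigl([13][24]+[14][23]\bigr)\\
  &=\tfrac13\bigl([12][34]-[14][23]\bigr)=\Omega(y_1,y_3,z_2,z_4).
\end{align*}
Since $\Omega$ is also unchanged by swapping within a pair or swapping the two pairs, it is fully symmetric.
Now \eqref{eq: cubic} gives $cr(\dett_3)\leq2+8+4+3$. Hence
\[
  cr(\dett_3)=17 .
\]
Table~\ref{table: det} lists the bounds for other small values of $n$.

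\begin{table}[htb]
\begin{tabular}{l rrrrrr}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\midrule
Derksen--Teitler & $14$ & $50$ & $182$ & $672$ & $2508$ & $9438$\\
Corollary~\ref{cor: all n} & $17$ & $64$ & $235$ & $880$ & $3308$ & $12510$\\
\midrule
Upper bound & $17$ & $68$ & $250$ & $922$ & $3430$ & $12868$\\
\bottomrule
\end{tabular}
\caption{Bounds on $cr(\dett_n)$}\label{table: det}
\end{table}
\end{example}

\begin{example}
Let $F=\pf_3$, so that $N=8$, $h_1=6$, and $a=b=4$.
Corollary~\ref{cor: all n} gives $cr(\pf_3)\geq29$. We gain one more by bounding $K_4$ directly.
Here $U'\cong\C^4$ and $L=\theta_0U'\oplus\eta_0U'$, so $\Lambda^4\otimes B_1$ is a summand of $\Lambda^6(U'\otimes\C^3)$.
Up to sign, the two components of $\hb$ are the root operators $E_{31},E_{32}$ of $\mathfrak{sl}_3$,
and those of $\ha^*$ are $E_{13},E_{23}$. These four generate $\mathfrak{sl}_3$.
So $K_4=\ker\hb=\ker\ha^*$ consists of $\SL_3$-invariants.
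By the Cauchy formula the invariants form $S_{(3,3)}\C^4$, of dimension $50<\binom84$.
The first inequality of Lemma~\ref{lemma: approximate} now gives $\rho(\omega_1)\geq6$.
By Theorem~\ref{thm: general} and Lemma~\ref{lemma: upper},
\[
  cr(\pf_3)=30 .
\]
See Table~\ref{table: pf} for further values.

\begin{table}[htb]
\begin{tabular}{l rrrrrr}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\midrule
Derksen--Teitler & $24$ & $96$ & $384$ & $1536$ & $6144$ & $24576$\\
Corollary~\ref{cor: all n} & $29$ & $122$ & $499$ & $2016$ & $8096$ & $32482$\\
\midrule
Upper bound & $30$ & $126$ & $510$ & $2046$ & $8190$ & $32766$\\
\bottomrule
\end{tabular}
\caption{Bounds on $cr(\pf_n)$}\label{table: pf}
\end{table}
\end{example}

\begin{example}
Let $F=\sdet_3$. Then $N=2$, $h_1=3$, and $e(1,1)=\frac23$, so Corollary~\ref{cor: all n} gives $cr(\sdet_3)\geq10$.
As $\dim L=2$, the form $\Omega$ of Example~\ref{example: det} is fully symmetric exactly when
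$\Omega(l_1,l_1,l_2,l_2)=\Omega(l_1,l_2,l_1,l_2)$.
A single form $q_1$ with suitable determinant achieves this.
So \eqref{eq: cubic} gives $cr(\sdet_3)\leq2+4+3+1$, and
\[
  cr(\sdet_3)=10 .
\]
This completes the proof of Theorem~\ref{thm: intro}. Table~\ref{table: sdet} gives the bounds for $n\leq8$.

\begin{table}[htb]
\begin{tabular}{l rrrrrr}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\midrule
Derksen--Teitler & $9$ & $28$ & $90$ & $297$ & $1001$ & $3432$\\
Corollary~\ref{cor: all n} & $10$ & $34$ & $112$ & $379$ & $1297$ & $4490$\\
\midrule
Upper bound & $10$ & $40$ & $130$ & $427$ & $1428$ & $4860$\\
\bottomrule
\end{tabular}
\caption{Bounds on $cr(\sdet_n)$}\label{table: sdet}
\end{table}
\end{example}

\begin{thebibliography}{99}

\bibitem{BJMR} A.~Bernardi, J.~Jelisiejew, P.~Macias Marques, and K.~Ranestad,
\emph{On polynomials with given Hilbert function and applications}, arXiv:1211.7306.

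\bibitem{BJR} A.~Bernardi, J.~Jelisiejew, and O.~Reig Fit\'e,
\emph{Hankel and multiplication tensor completions for cactus rank}, arXiv:2606.30600.

\bibitem{BR} A.~Bernardi and K.~Ranestad,
\emph{On the cactus rank of cubic forms}, J. Symbolic Comput. \textbf{50} (2013), 291--297.

\bibitem{BT} M.~Boij and Z.~Teitler,
\emph{A bound for the Waring rank of the determinant via syzygies}, Linear Algebra Appl. \textbf{587} (2020), 195--214.

\bibitem{BCMT} J.~Brachat, P.~Comon, B.~Mourrain, and E.~Tsigaridas,
\emph{Symmetric tensor decomposition}, Linear Algebra Appl. \textbf{433} (2010), 1851--1872.

\bibitem{Bu} J.~Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309.

\bibitem{CHL} A.~Conner, A.~Harper, and J.~M. Landsberg,
\emph{New lower bounds for matrix multiplication and $\det_3$}, arXiv:1911.07981.

\bibitem{DT} H.~Derksen and Z.~Teitler,
\emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra \textbf{219} (2015), arXiv:1409.0061.

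\bibitem{Fa} C.~Farnsworth,
\emph{Koszul--Young flattenings and symmetric border rank of the determinant}, J. Algebra \textbf{447} (2016), 664--676.

\bibitem{FH} W.~Fulton and J.~Harris,
\emph{Representation theory: a first course}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem{Ga} M.~Ga{\l}\k{a}zka,
\emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl. \textbf{521} (2017), 254--262.

\bibitem{JT} G.~Johns and Z.~Teitler,
\emph{An improved upper bound for the Waring rank of the determinant}, arXiv:2004.06158.

\bibitem{JCK} J.-H. Ju, H.~Choi, and T.~Kim,
\emph{Improved upper bounds for the rank of the determinant tensor via Glynn's formula}, arXiv:2610.18394.

\bibitem{Ko} P.~Koiran,
\emph{On the uniqueness and computation of commuting extensions}, arXiv:2401.01302.

\bibitem{LO} J.~M. Landsberg and G.~Ottaviani,
\emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

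\bibitem{RS} K.~Ranestad and F.-O. Schreyer,
\emph{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

\bibitem{Sh1} S.~M. Shafiei,
\emph{Apolarity for determinants and permanents of generic matrices}, arXiv:1212.0515.

\bibitem{Sh2} S.~M. Shafiei,
\emph{Apolarity for determinants and permanents of generic symmetric matrices}, arXiv:1303.1860.

\bibitem{St} V.~Strassen,
\emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
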